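# Modular moonshine for normalizers.

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction. Notation and terminology.
2. Relations from the no-ghost theorem over $\mathbf Z$.
3. The action of the normalizer.
4. Six Hauptmoduls.
5. Three series that are not Hauptmoduls.
6. An application to moonshine for group rings.
7. Open problems.

## 1. Introduction.

This paper proves the moonshine conjecture of Carnahan and Urano for every subgroup of the monster, over every coefficient ring in which the primes up to 19 are invertible. It also shows that neither 17 nor 19 can be dropped from this hypothesis. The method is to extend modular moonshine from centralizers to normalizers at all primes $p\ge17$. This produces six Hauptmoduls from the moonshine module that are not McKay–Thompson series.

Let $V=\bigoplus_{n\ge-1}V_n$ be the self dual integral form of the moonshine module [C], where $V_n$ has conformal weight $n+1$. Let $G$ be a subgroup of the monster $\mathbb M$ and $R$ a subring of $\mathbf C$. Consider the representation ring of $R[G]$, whose operations are direct sum and tensor product. Write $Rep^\natural_R(G)$ for the smallest subring that contains the summands of the modules $V_n\otimes R$ and is closed under Adams operations. Carnahan and Urano [C-U] conjectured that for every ring homomorphism $\phi:Rep^\natural_R(G)\to\mathbf C$ the series
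$$T_\phi=\sum_n\phi(V_n\otimes R)q^n$$
is a Hauptmodul for a group containing some $\Gamma_0(N)$.

For $R=\mathbf C$ this is monstrous moonshine [C-N], [B92]. For $R=\mathbf Z_p$ and $G$ cyclic of order not divisible by $p^2$ it is modular moonshine [R], [B-R], [B98], [B99], [C]. Carnahan and Urano proved it for the cyclic groups of type 4A and obtained a partial result for 6A.

These results do not settle the conjecture even at a prime dividing $|\mathbb M|$ only once. If $g$ has order $p$, then every element of the normalizer of $\langle g\rangle$ gives a homomorphism $\phi$, through its trace on the Tate cohomology of $g$. Modular moonshine covers only the elements commuting with $g$. We deal with the others, and obtain the following list.

**Theorem 6.2.** *Suppose that the primes up to 13 are invertible in $R$.*

1. *For every $G$ and $\phi$, the series $T_\phi$ is a McKay–Thompson series or appears below against a prime that is not invertible in $R$.*

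| $p$ | Hauptmoduls | exceptional series |
|---|---|---|
| 17 | 34a, 102a | two series $q^{-1}+(1\pm\sqrt2)q+\cdots$ |
| 19 | 38a, 76a | one series $q^{-1}+2q+3q^2+\cdots$ |
| 29 | 58a | |
| 41 | 82a | |

2. *If $R\subset\mathbf Q$ and $G=\mathbb M$, then all the series allowed by part 1 occur.*
3. *The exceptional series are not Hauptmoduls for any congruence group.*

*So the conjecture holds for all $G$ if the primes up to 19 are invertible in $R$, and it fails over $\mathbf Z_{(17)}$ and over $\mathbf Z_{(19)}$.*

The idea behind the proof comes from [B99]. Borcherds constructs a smooth integral Hopf algebra for the Virasoro algebra there, and uses it to make the no-ghost isomorphism integral. In section 2 we take from this the replication formulas for our traces, apart from the terms whose exponent is divisible by $p$. This step is due to Borcherds [B98], and [C-U] calls the resulting property quasi-replicability. The rest of the paper deals with the missing terms.

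In section 3 we use Virasoro operators to step past the missing exponents. This shows that the action of the normalizer is detected in degrees at most 3, and we then compute it. In section 4 we show that in six cases the remaining relations force the series to be a known Hauptmodul. In section 5 we show that in the other three cases the same relations rule out a Hauptmodul. In section 6 we reduce a general ring $R$ to one prime at a time. The primes up to 13 are not treated, except in corollary 6.3.

Several other ingredients have precedents. The decomposition of the moonshine module under the Virasoro algebra was studied by Harada and Lang [H-L]. The appearance of large monster primes in Kac determinants is familiar from [Ma]. Lemma 5.2 is related to the Galois twisted modular equations of [C-G].

### Notation and terminology.

- $C$: the centralizer of $g$ in $\mathbb M$, modulo $\langle g\rangle$.
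- $c_k(n)$: the Brauer character of $k\in H$ on $W_n$.
- $f_k$: the series $\sum_nc_k(n)q^n$, where $q=e^{2\pi i\tau}$.
- $g$: an element of $\mathbb M$ of order $p$.
- $H$: the normalizer of $\langle g\rangle$ in $\mathbb M$, modulo $\langle g\rangle$.
- $L_m$: a Virasoro operator. The central charge is 24.
- $p$: in sections 2 to 5, one of $17,19,23,29,31,41,47,59,71$.
- $P_h$: the vectors of $W_{h-1}$ killed by all $L_m$ with $m>0$.
- $T_x$: the McKay–Thompson series of $x\in\mathbb M$. Names such as 34a are those of [F-M-N].
- $U_\ell$: the operator $U_\ell F(\tau)=\sum_{j=0}^{\ell-1}F((\tau+j)/\ell)$.
- $W$: the sum of the $\mathbf F_p$-spaces $W_n=\hat H^0(\langle g\rangle,V_n\otimes\mathbf Z_p)$.
- **Inner**: acting on $W$ in the same way as an element of $C$. The other elements of $H$ are **outer**.
- **Order** of a Laurent series: its smallest exponent.

## 2. Relations from the no-ghost theorem over $\mathbf Z$.

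In this section we state two known theorems and write their consequences in the form needed later. The group $\langle g\rangle$ is a Sylow subgroup of $\mathbb M$, so $H$ has order prime to $p$. Its representations in characteristic $p$ are therefore semisimple, and we identify them with ordinary characters.

**Theorem 2.1** ([B-R], [B98], [B99]). *The module $V_n\otimes\mathbf Z_p$ is a permutation module for $\langle g\rangle$. If $x\in\mathbb M$ commutes with $g$ and has order prime to $p$, then $f_x=T_{gx}$.*

For a permutation module, $\hat H^0$ has the fixed points as a basis. So on such modules it commutes with tensor products and duals. It also commutes with $\Lambda^j$ for $j<p$, since this is cut out of a tensor power by an idempotent. In particular $W_n$ has a nondegenerate $H$-invariant symmetric form. The Virasoro algebra acts on $W$ commuting with $H$, and $L_m$ is adjoint to $L_{-m}$.

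**Theorem 2.2** ([B99, theorem 7.1], [B98], [C-U]). *The monster Lie algebra has an $\mathbb M$-invariant $\mathbf Z_p$-form $\mathfrak m$ such that, for $0<a<p$, the piece $\mathfrak m_{(a,b)}$ is self dual under the contravariant form and isomorphic to $V_{ab}\otimes\mathbf Z_p$ as an $\mathbb M$-module. Let $d$ be the boundary operator of $\Lambda^*(\bigoplus_{a>0}\mathfrak m_{(a,b)})$ and $d^*$ its adjoint. Then $dd^*+d^*d$ is multiplication by $(a-1)b$ in degree $(a,b)$.*

For $k\in H$ define Laurent series $E_a$ by
$$\sum_aE_aX^a=\exp\Big(-\sum_{j,a>0}\sum_bc_{k^j}(ab)\frac{X^{ja}q^{jb}}j\Big).\tag{1}$$
Expanding gives
$$2E_2=f_k^2-U_2f_k-f_{k^2}(2\tau),\qquad 3E_3=f_k^3-3f_kE_2-U_3f_k-f_{k^3}(3\tau).\tag{2}$$

**Lemma 2.3.** *The series $E_2,E_3,E_4$ lie in $\mathbf C((q^p))$. If $p\nmid b$, then $W_{2b}$ is isomorphic as an $H$-module to the degree $b$ piece of $\Lambda^2W$.*

Proof. Let $2\le a\le4$ and $p\nmid b$. The terms of the complex of theorem 2.2 in degree $(a,b)$ are self dual, so $d^*$ preserves them. Hence $d^*/((a-1)b)$ is an equivariant contracting homotopy. Apply $\hat H^0$ and take the alternating sum of the characters of $k$. The result is 0, and it is the coefficient of $X^aq^b$ in (1). For $a=2$ the complex has two terms, which gives the isomorphism. ∎

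The cases $b=2$ and $b=3$ are
$$W_4=W_3+\Lambda^2W_1,\qquad W_6=W_4+W_1W_2.\tag{3}$$

## 3. The action of the normalizer.

In this section we find the image of $H$ on $W$ and the first coefficients of $f_k$ for outer $k$.

**Lemma 3.1.** *An element $k\in H$ that acts trivially on $W_1$, $W_2$ and $W_3$ acts trivially on $W$.*

Proof. The space $Y=(k-1)W$ is a Virasoro submodule. Suppose that it is nonzero, and let $v\ne0$ lie in its lowest degree $n\ge4$. For $m>0$ we have
$$L_mL_{-m}v=2m(n+m^2)v.$$
This vanishes for at most one $m$ in $\{1,\dots,5\}$, since their squares are distinct mod $p$.

There are three values of $m$ in $\{0,\dots,5\}$ with $n+m$ even. At least two of them have $Y_{n+m}\ne0$, and at most one has $p\mid n+m$. So we can choose $m$ with $n+m=2b$, $p\nmid b$ and $Y_{2b}\ne0$. If $n\le7$ we can choose $m\le1$.

The degree $b$ piece of $\Lambda^2W$ involves only the $W_j$ with $j\le b+1$. So lemma 2.3 gives $n\le b+1$, that is, $n\le m+2$. This first gives $n\le7$ and then $n\le3$, a contradiction. ∎

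We use the following data. The groups are from [W]. The other entries come from theorem 2.1 and the tables of [C-N].

| $p$ | $C$ | $H$ | $\dim W_1,\dim W_2,\dots$ |
|---|---|---|---|
| 17 | $L_2(7)$ | $(8\times C).2$, with quotient $PGL_2(7)$ | 7, 14, 29, 50, 92 |
| 19 | $A_5$ | $(9\times C).2$, with quotient $S_5$ | 6, 10, 21, 36, 61 |
| 23 | $S_4$ | $11\times C$ | 4, 7, 13 |
| 29 | 3 | $(14\times C).2$, with quotient $S_3$ | 3, 4, 7, 10, 17 |
| 31 | $S_3$ | $15\times C$ | 3, 3, 6 |
| 41 | 1 | 40 | 2, 2, 3, 4, 7 |
| 47 | 2 | $23\times C$ | 1, 2, 3 |
| 59 | 1 | 29 | 1, 1, 2 |
| 71 | 1 | 35 | 1, 1, 1 |

The conformal vector has norm 12, so $W_1=1+P_2$. The character of $x\in C$ on $P_2$ is the value at $gx$ of the character of $\mathbb M$ of degree 196883. For $p\le41$ this is an irreducible character of $C$. An element of $H$ centralizing $C$ therefore acts on $P_2$ as a scalar, which is $\pm1$ because it preserves the form.

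We recall how to count Virasoro descendants. Suppose that $P_h$ is nondegenerate, and that the Gram matrix at level $j$ of the Verma module of weight $h$ has rank $r$ mod $p$. Then the descendants of $P_h$ in weight $h+j$ contain a nondegenerate submodule isomorphic to $rP_h$. Descendants of primary vectors of different weights are orthogonal.

By the Kac determinant formula [K-R], the determinant at level $j\le5$ is a unit of $\mathbf Z_p$ times a product of the factors below. A factor listed at level $i$ has exponent equal to the number of partitions of $j-i$.

| level | factor | $h=2$ | $h=3$ | $h=4$ | $h=5$ |
|---|---|---|---|---|---|
| 1 | $h$ | 2 | 3 | 4 | 5 |
| 2 | $16h^2+38h+24$ | $4\cdot41$ | $6\cdot47$ | 432 | $2\cdot307$ |
| 3 | $3h^2+17h+26$ | 72 | 104 | $2\cdot71$ | |
| 4 | $8h+23$ | 39 | 47 | | |
| 4 | $16h^2+158h+426$ | $26\cdot31$ | $36\cdot29$ | | |
| 5 | $h^2+15h+62$ | 96 | | | |

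The vacuum module has dimensions $1,1,2,2,4,4$ in weights 2 to 7. The only primes $p\ge17$ dividing its determinants there are 71, from weight 4 on, and 47 and 59, from weight 6 on.

While these determinants are units, the descendants in each weight $h$ are nondegenerate and have orthogonal complement $P_h$. By induction we get
$$\begin{aligned}
W_1&=1+P_2,\\ W_2&=1+P_2+P_3,\\ W_3&=2+2P_2+P_3+P_4,\\ W_4&=2+3P_2+2P_3+P_4+P_5,\\ W_5&=4+5P_2+3P_3+2P_4+P_5+P_6,\\ W_6&=4+7P_2+5P_3+3P_4+2P_5+P_6+P_7.
\end{aligned}\tag{4}$$
All six lines hold for $p=17,19,23$, and the first five hold for $p=29$. Substituting in (3) gives
$$\Lambda^2P_2=P_3+P_5\qquad(p\le29),\tag{5}$$
$$S^2P_2+P_2P_3=1+2P_2+P_3+2P_4+P_6+P_7\qquad(p\le23).\tag{6}$$

**Theorem 3.2.** *For $p=23,31,47,59,71$ every element of $H$ is inner. For $p=17,19,29,41$ the image of $H$ on $W$ is $PGL_2(7)$, $S_5$, $S_3$, $\mathbf Z/2$ respectively. The outer classes of these groups have the following coefficients.*

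| $p$ | order | $c_k(1),c_k(2),\dots$ |
|---|---|---|
| 17 | 2 | 1, 0, 3, 0, 4 |
| 17 | 6 | 1, 0, 0, 0, 1 |
| 17 | 8 (two classes) | $1\pm\sqrt2$ |
| 19 | 2 | 2, 0, 1, 0, 3 |
| 19 | 4 | 0, 0, 1, 0, 1 |
| 19 | 6 | 2, 3, 4, 6, 9 |
| 29 | 2 | 1, 0, 1, 0, 1 |
| 41 | 2 | 0, 0, 1, 0, 1 |

Proof. *The primes 23, 31, 47, 59, 71.* Here $H=Z\times C$ with $Z$ of odd order, so $Z$ acts trivially on $P_2$. For $p=23$ it then acts trivially on $P_3$ and $P_4$, by (5) and (6).

For the other four primes a dimension count shows that $W_1,W_2,W_3$ are spanned by descendants of the vacuum, together with those of $P_2$ if $p=31$ and those of $P_3$ if $p=47$. In the last case $P_3$ is a nondegenerate line, so $Z$ fixes it. In all five cases lemma 3.1 shows that $Z$ acts trivially on $W$.

*The prime 41.* Here $P_2$ is a character $\epsilon$ with $\epsilon^2=1$. The corank of a matrix mod $p$ is at most the valuation of its determinant. So the Gram matrices for $h=2$ at levels 0 to 4 have ranks at least $1,1,1,2,3$. Comparing dimensions shows that $W_1,\dots,W_5$ are
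$$1+\epsilon,\quad1+\epsilon,\quad2+\epsilon,\quad2+2\epsilon,\quad4+3\epsilon.$$
By the Green correspondence for $p$-permutation modules [Br], trivial summands of $W_1$ correspond to trivial summands of the $\mathbb M$-module $V_1\otimes\mathbf Z_p$. The invariants of $\mathbb M$ in $V_1$ have rank 1, so $\epsilon\ne1$. Lemma 3.1 finishes this case.

*The prime 29.* By (4) and (5) we have $\dim P_2=2$, $P_3=\Lambda^2P_2$ and $P_4=P_5=P_6=0$. By lemma 3.1 the action on $W$ factors through the action on $P_2$.

Suppose that some element acts on $P_2$ as $-1$. By (3) its $-1$ eigenspace on $W_6$ has dimension 12. But $W_6$ contains $7P_2$, which has dimension 14. So there is no such element.

The orthogonal group of $P_2$ contains an element of order 3, so it is dihedral of order 60. As $|H|=84$ and $-1$ does not occur, the rotations coming from $H$ form a group of order 3. An element inverting $C$ acts as a reflection. It has trace 0 on $P_2$ and $-1$ on $P_3$, and (4) gives its coefficients.

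*The prime 19.* The spaces $P_2,\dots,P_6$ have dimensions $5,4,5,6,4$. The normal subgroup of order 9 acts trivially, by the argument used for $p=23$. So $H$ acts through $S_5$.

Let $4^+$ and $5^+$ be the irreducible characters with values $(2,0,-1)$ and $(1,-1,1)$ on the odd permutations of orders $2,4,6$. A minus sign denotes the twist by the sign character. We have $P_2=5^\pm$, and
$$\Lambda^25^\pm=4^-+6,\qquad S^25^\pm=1+4^++5^++5^-,\qquad5^\pm4^-=4^\mp+5^++5^-+6.$$
By (5), $P_3=4^-$ and $P_5=6$. The right side of (6) contains $P_3$, which forces $P_2=5^+$. Then
$$2P_4+P_6+P_7=2\cdot5^-+4^++6,$$
so $P_4=5^-$ and $P_6=4^+$. Now use (4).

*The prime 17.* The spaces $P_2,\dots,P_6$ have dimensions $6,7,8,8,13$. An element $z$ of the normal subgroup of order 8 acts on $P_2$ as $\pm1$, so it fixes $P_3$ by (5). If the sign were $-1$, then (6) would put $P_3$ inside $S^2P_2$. This is impossible, since under $L_2(7)$ we have $\Lambda^2P_2=7+8$ and $S^2P_2=1+6+6+8$. So $z$ fixes $P_2$ and $P_3$, and also $P_4$ by (6). By lemma 3.1, $H$ acts through $PGL_2(7)$.

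On the outer classes of orders $2,6,8,8$, the nonlinear irreducible characters of this group have values
$$6^0:(0,0,0,0),\quad6^\pm:\pm(0,0,\sqrt2,-\sqrt2),\quad7^\pm:\pm(1,1,-1,-1),\quad8^\pm:\pm(2,-1,0,0).$$
Label the classes of order 8 so that $P_2=6^+$. We have
$$\Lambda^26^+=7^-+8^-,\qquad S^26^+=1+6^++6^-+8^+,$$
$$6^+7^-=6^++6^0+7^++7^-+8^++8^-.$$
So $P_3=7^-$ and $P_5=8^-$ by (5), and (6) becomes
$$2P_4+P_6+P_7=6^-+6^0+7^++2\cdot8^++8^-.$$
Hence $P_4=8^+$, and $P_6$ is the sum of $7^+$ and an irreducible character of degree 6. The coefficients again follow from (4). ∎

**Example 3.3.** For $p=59$ and $p=71$ the group $H$ acts trivially on $W$. By the Green correspondence, every $V_n\otimes\mathbf Z_p$ is then the sum of a projective $\mathbb M$-module and copies of the trivial module.

## 4. Six Hauptmoduls.

In this section we identify the six series of theorem 3.2 with $c_k(2)=0$. The candidates are the odd functions $F=q^{-1}A(q^2)$ in the following table. The last column is defined in the proof of theorem 4.1.

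| $F$ | $p$ | order of $k$ on $W$ | $F^2$ | coefficients of $A$ | $D_0,D_1,D_2$ |
|---|---|---|---|---|---|
| 34a | 17 | 2 | $T_{17A}(2\tau)+2$ | 1, 1, 3, 4, 6, 7, 13, 16, 22 | $4,-22,75$ |
| 102a | 17 | 6 | $T_{51A}(2\tau)+2$ | 1, 1, 0, 1, 0, 1, 1, 1, 1 | $1,-1,-6$ |
| 38a | 19 | 2 | $T_{19A}(2\tau)+4$ | 1, 2, 1, 3, 4, 7, 8, 13, 15 | $21,81,-54$ |
| 76a | 19 | 4 | $T_{38A}(2\tau)$ | 1, 0, 1, 1, 2, 1, 2, 1, 3, 3, 4, 3 | $-1,1,0$ |
| 58a | 29 | 2 | $T_{29A}(2\tau)+2$ | 1, 1, 1, 1, 2, 2, 4, 3, 5 | $1,1,2$ |
| 82a | 41 | 2 | $T_{41A}(2\tau)$ | 1, 0, 1, 1, 1, 1, 2, 2, 2 | $0,-1,1$ |

These are known to be completely replicable Hauptmoduls for groups containing some $\Gamma_0(N)$, and none of them is a McKay–Thompson series [A-C-M-S], [F], [F-M-N]. The replicates $F^{(2)}$ and $F^{(4)}$ are the McKay–Thompson series $f_{k^2}$ and $f_{k^4}$. The replicate $F^{(3)}$ is $F$, except that for 102a it is 34a.

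In this section we write $F$ as a series in $q$. Replicability says that the right side of (1), with $F^{(j)}$ in place of $f_{k^j}$, is
$$X(F(X)-F(q))=1-F(q)X+A_1X^2+A_2X^4+\cdots,\tag{7}$$
where $A=\sum A_ix^i$.

**Theorem 4.1.** *In each of the six cases $f_k=F$.*

Proof. We treat 34a before 102a. Suppose that $\delta=f_k-F=\sum\delta_mq^m$ is nonzero, of order $n$. By theorem 3.2, $n\ge6$. The difference $f_{k^3}-F^{(3)}$ is $\delta$ or 0. Put $u_a=\sum_b\delta_{ab}q^b$, which has order at least $n/a$.

Modulo $X^5$, the series (1) is the product of (7) and
$$\exp\big(-X\delta-X^2u_2-X^3(u_3+O(q^{3n}))-X^4u_4\big).$$
By lemma 2.3 there are $\epsilon_2,\epsilon_3,\epsilon_4\in\mathbf C((q^p))$ with
$$\begin{aligned}
\epsilon_2&=u_2-F\delta-\delta^2/2,\\
\epsilon_3&=u_3-Fu_2+O(q^n),\\
\epsilon_4&=u_4-Fu_3+A_1u_2+O(q^n).
\end{aligned}$$
Solving these equations in turn gives
$$\begin{aligned}
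u_2&=\epsilon_2+F\delta+O(q^{2n}),\\
u_3&=\epsilon_3+F\epsilon_2+O(q^{n-2}),\\
u_4&=\epsilon_4-A_1\epsilon_2+F\epsilon_3+F^2\epsilon_2+O(q^{n-3}).
\end{aligned}\tag{8}$$

We first use (8) to find the leading terms of $\delta$. Write $\delta^e$ and $\delta^o$ for its even and odd parts. Then $\delta^e=u_2(q^2)$, and the even part of $u_2$ is $u_4(q^2)$. As $F$ is odd, the even part of $F\delta$ is $F\delta^o$. Therefore
$$\delta^e=\eta_2+O(q^{2n-2}),\qquad
\delta^o=\frac{\eta_0+\eta_1F(q^2)+\eta_2F(q^2)^2}{F(q)}+O(q^{2n-5}),\tag{9}$$
where $\eta_2=\epsilon_2(q^2)$, $\eta_1=\epsilon_3(q^2)$, and all three $\eta_i$ lie in $\mathbf C((q^{2p}))$.

Both error terms have order greater than $n$, so some $\eta_i$ is nonzero. Let $\nu$ be the smallest of their orders, and let $\alpha_i$ be the coefficient of $q^\nu$ in $\eta_i$. The fraction in (9) has order $\nu-3$, $\nu-1$ or $\nu+1$, and this is less than the order of $\eta_2$. So it equals $n$. In particular $\nu$ is a positive multiple of $2p$, so $\nu\ge34$ and $2n-5\ge\nu+23$. Put
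$$\sum_jS_jx^j=\frac{\alpha_0x^2+\alpha_1xA(x^2)+\alpha_2A(x^2)^2}{A(x)}.$$
Then (9) gives $\delta_{\nu-3+2j}=S_j$ for $j\le12$.

On the other hand (8) shows that $u_3$ has order at least $\nu/2-1$. So $\delta_m=0$ whenever $3\mid m$ and $m<3\nu/2-3$. It follows that
$$S_j=0\quad\text{if }j\equiv\nu\bmod3,\quad j<\nu/4,\quad j\le12.\tag{10}$$
Let $r\in\{0,1,2\}$ be the residue of $\nu$ mod 3. As $\nu\ge34$, we get $S_r=S_{r+3}=S_{r+6}=0$. These are three linear equations in $\alpha_0,\alpha_1,\alpha_2$, and their determinant is the number $D_r$ in the table. If $D_r\ne0$ then all the $\alpha_i$ vanish, which is a contradiction. Two cases remain.

For 82a with $r=0$, the equations $S_0=S_3=0$ give $\alpha_1=\alpha_2=0$. Then $S_9=-\alpha_0$, and this vanishes by (10) because $\nu\ge82$.

For 76a with $r=2$, the equations $S_2=S_8=0$ give $\alpha_0=\alpha_2$ and $\alpha_1=-2\alpha_2$. Then $S_{11}=6\alpha_2$, and this vanishes by (10) unless $\nu=38$. If $\nu=38$, then $\delta_{54}$ is the coefficient of $q^{18}$ in $u_3$, which is $\alpha_2$ by (8). But $\delta_{54}=0$ by the first equation of (9).

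So all the $\alpha_i$ vanish in these two cases as well, and $\delta$ must be 0. ∎

## 5. Three series that are not Hauptmoduls.

In this section a Hauptmodul means a generator $q^{-1}+O(q)$ of the function field of a genus 0 discrete group containing some $\Gamma(N)$. This includes all the Hauptmoduls allowed in the conjecture.

Consider the modular functions of all congruence levels that are holomorphic on the upper half plane. By strong approximation, the action of $SL_2(\mathbf Q)$ on them extends to $SL_2$ of the finite adeles, with open stabilizers. The stabilizer of a nonconstant function is compact, because its rational points contain a congruence subgroup with finite index. In particular its elements have integral traces.

Write $K_\ell(F)$ for the stabilizer of $F$ in $SL_2(\mathbf Q_\ell)$. For $\alpha\in GL_2^+(\mathbf Q)$ we have $K_\ell(F\circ\alpha)=\alpha^{-1}K_\ell(F)\alpha$. Put
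$$t(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad s(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad F^*=F-\frac1p\sum_{j=0}^{p-1}F|t(j/p),$$
where $t(j/p)$ is taken in $SL_2(\mathbf Q_p)$. The operation $*$ commutes with $SL_2(\mathbf Q_\ell)$ for $\ell\ne p$. It multiplies each term $q^r$ by a scalar, which is 1 if $r$ is a $p$-adic unit and 0 if $r\in p\mathbf Z_p$. So lemma 2.3 says that $E_2^*=E_3^*=0$.

**Lemma 5.1.** *Let $f$ be a Hauptmodul and $\gamma$ an adelic matrix of determinant 1. If the coefficient of $q^{-1}$ in $f|\gamma$ is 1, then $f|\gamma=f$. Consequently $K_\ell(f^*)=K_\ell(f)$ for $\ell\ne p$.*

Proof. We may take $\gamma$ rational. Then $f$ has a pole at $\gamma\infty$, so this cusp is equivalent to $\infty$ under the group of $f$. Hence $(f|\gamma)(\tau)=f(a\tau+b)$ for some $a>0$ and real $b$. The only polar term of this is $e^{-2\pi ib}q^{-a}$, so $a=1$ and $b\in\mathbf Z$. The last statement follows because $*$ preserves the coefficient of $q^{-1}$. ∎

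**Lemma 5.2.** *If $p=17$ and $k$ acts on $W$ with order 8, then $f=f_k$ is not a Hauptmodul.*

Proof. For a nonconstant modular function $F$ of period 1, let $e(F)$ be the least integer $e$ with $s(3^e\mathbf Z_3)\subset K_3(F)$. It is nonnegative, because $t(1)s(x)$ has trace $2+x$. It satisfies
$$e(F(3\tau))=e(F)+1.\tag{11}$$
For $e\ge0$, the groups $t(\mathbf Z_3)$ and $s(3^e\mathbf Z_3)$ generate the 3-adic closure of $\Gamma_1(3^e)$. So $e(F)\le e$ exactly when $F$ is invariant under $\Gamma_1(3^eN)$ for some $N$ prime to 3. Modular forms for these groups have bases with rational coefficients. Hence $e(F)$ is unchanged when an automorphism of $\mathbf C$ is applied to the coefficients of $F$.

Suppose that $f$ is a Hauptmodul, and put $e=e(f)$. We have $f_{k^2}=T_{68A}$, which has level prime to 3. We also have $f_{k^3}=f^\sigma$, where $\sigma$ is an automorphism of $\mathbf C$ cubing the 8th roots of unity.

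The substitutions $\tau\mapsto2\tau$ and $\tau\mapsto(\tau+j)/2$ normalize the 3-adic closure of $\Gamma_1(3^e)$. So by (2) this group fixes $E_2$, and hence fixes $\Phi=f^3-3fE_2$. The equation $E_3^*=0$ reads
$$(f^\sigma)^*(3\tau)=(\Phi-U_3f)^*.\tag{12}$$
By lemma 5.1 and (11), the left side has invariant $e+1$. If $e\ge1$ then $U_3$ preserves invariance under $\Gamma_1(3^eN)$, so the right side has invariant at most $e$. Therefore $e=0$.

So $f$ is invariant under $\Gamma_1(N)$ for some $N$ prime to 3. Let $f'$ be its image under the diamond operator $\langle3\rangle$. The formula for the Hecke operator [D-S, section 5.2] shows that $U_3f+f'(3\tau)$ is invariant under $\Gamma_1(N)$. Put $F=(f^\sigma-f')^*$. By (12), $F(3\tau)$ has level prime to 3, so $F$ is constant by (11).

The coefficient of $q^{-1}$ in $f'$ is therefore 1, and $f'=f$ by lemma 5.1. Comparing coefficients of $q$ now shows that $\sigma$ fixes $1\pm\sqrt2$. But $\sigma(\sqrt2)=-\sqrt2$. ∎

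**Lemma 5.3.** *If $p=19$ and $k$ acts on $W$ with order 6, then $f=f_k$ is not a Hauptmodul.*

Proof. Suppose that $f$ is a Hauptmodul for $\Gamma\subset SL_2(\mathbf R)$. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $c\ne0$. We will show that $c^2$ is an integer divisible by 9 and by 19, and then that the coefficients of $f$ are too large for this.

We first collect some facts about $f$. Its coefficients are character values of $S_5$, so they are rational. In the action of the adelic $GL_2$ on modular functions with cyclotomic coefficients, $\mathrm{diag}(1,v)$ for a unit $v$ acts through the Galois action on coefficients [S, chapter 6]. So $K_\ell(f)$ is normalized by $\mathrm{diag}(1,v)$ for all $v\in\mathbf Z_\ell^\times$.

We have $f_{k^2}=T_{57A}$. So $\Phi=f^2-U_2f$ satisfies
$$\Phi^*=T_{57A}^*(2\tau).\tag{13}$$
The function $F_0(\tau)=T_{57A}(\tau/3)$ satisfies $F_0^3=T_{19A}+3$ by [C-N]. So $\prod_{\ell\ne19}SL_2(\mathbf Z_\ell)$ acts on $F_0$ by a character $\chi$ of order 3, which is nontrivial on $t(1)\in SL_2(\mathbf Z_3)$.

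The group $\Gamma$ is commensurable with $SL_2(\mathbf Z)$, so $c^2$ and $x=a/c$ are rational. It contains
$$u=\gamma t(1)\gamma^{-1}=t(x)s(-c^2)t(-x).$$
The adelic closure of a cyclic unipotent group is the product of its local closures. So every $K_\ell(f)$ contains $t(1)$ and $u$. The trace of $t(1)u$ is $2-c^2$, so $c^2$ is an integer.

Next we show that $9\mid c^2$. The substitutions $\tau\mapsto2\tau$ and $\tau\mapsto(\tau+j)/2$ normalize $K_3(f)$. So $K_3(f)$ fixes $\Phi$, and by (13) and lemma 5.1 it fixes $T_{57A}$. Hence a conjugate of $K_3(f)$ fixes $F_0$. This conjugate lies in $K_3(T_{19A})$, which is the maximal compact subgroup $SL_2(\mathbf Z_3)$, and it lies in the kernel of $\chi$.

A unipotent element of $SL_2(\mathbf Z_3)$ is conjugate in this group to some $t(y)$, and $\chi$ kills it only if $3\mid y$. So $t(1)$ and $u$ are simultaneously conjugate to unipotent matrices congruent to 1 mod 3. Their product has trace congruent to 2 mod 9, so $9\mid c^2$.

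Next suppose that $19\nmid c^2$. Then $t(1)$ and $u$ topologically generate the maximal compact group $t(x)SL_2(\mathbf Z_{19})t(-x)$, which must be $K_{19}(f)$. As $\mathrm{diag}(1,-1)$ normalizes it, $x\in\mathbf Z_{19}$. So $SL_2(\mathbf Z_{19})$ fixes $f$, and hence fixes $\Phi(\tau/6)$.

Let $\Psi$ be the projection of $\Phi(\tau/6)$ to the $\chi$-eigenspace. Then $\Psi^*=F_0^*$ by (13), and $\Psi^3$ is invariant under $SL_2(\mathbf Z)$. The leading term of $\Psi$ is a multiple of $q^{-r}$ with $r\ge1/3$, and
$$\Psi^*(iy)=\frac{18}{19}\Psi(iy)-\frac1{19}\sum_{j=1}^{18}\Psi(iy+3j/19).$$
As $y\to0$, the first term grows like $e^{2\pi r/y}$ and the others like $e^{2\pi r/(361y)}$. So $|\Psi^*(iy)|$ grows at least as fast as $e^{2\pi/(3y)}$.

However, $\Gamma_0(19)+$ has one cusp, and its elements move a point of imaginary part $y$ to one of imaginary part at most $\max(y,1/(19y))$. So $T_{19A}=O(e^{2\pi/(19y)})$ for $y\le1$, and therefore $F_0^*(iy)=O(e^{2\pi/(57y)})$. This contradiction shows that $19\mid c^2$.

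We now know that $c^2\ge171$ whenever $c\ne0$. Two points of imaginary part greater than $1/\sqrt{171}$ are therefore equivalent under $\Gamma$ only if they differ by an integer. As $e^{-2\pi/\sqrt{171}}>0.6$, the function $f$ of $q$ is injective on $0<|q|<0.6$. Gronwall's area theorem gives
$$\sum_{n>0}n\,|c_k(n)|^2\,(0.6)^{2n+2}\le1.$$
But $c_k(1)=2$ and $c_k(2)=3$, so the first two terms already add up to more than $1.35$. ∎

## 6. An application to moonshine for group rings.

In this section we pass from the series $f_k$ to arbitrary $R$, $G$ and $\phi$. We use only the restriction of $\phi$ to the subring generated by the $V_n$. Composing with extension of scalars from $R\cap\mathbf Q$ changes neither $T_\phi$ nor the set of invertible primes. So we may assume that $R\subset\mathbf Q$.

Let $\pi$ be the set of primes that divide $|G|$ and are not invertible in $R$. Let $B$, $B_0$ and $B_p$ be the subrings generated by the $V_n$ in the representation rings of $G$-lattices over $R$, $\mathbf Q$ and $\mathbf Z_p$.

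**Lemma 6.1.** *Suppose that $B_p$ is a finitely generated abelian group for each $p\in\pi$. Then every homomorphism $B\to\mathbf C$ factors through $B_0$ or through $B_p$ for some $p\in\pi$.*

Proof. By the Krull–Schmidt theorem over $\mathbf Z_p$, the kernel of $B\to B_0\times\prod_{p\in\pi}B_p$ consists of differences of lattices in the same genus. Such differences are torsion, by a theorem of Reiner [Re, section 16]. So the homomorphism factors through the image of $B$. The product ring is integral over this image, so the homomorphism extends to it. A homomorphism from a finite product of rings to a field factors through one of the factors. ∎

Proof of theorem 6.2. By composing with restriction we may take $G=\mathbb M$. All primes in $\pi$ are at least 17. By theorem 2.1, $B_p$ is contained in the ring of $p$-permutation modules of $\mathbb M$ over a large unramified extension of $\mathbf Z_p$.

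This ring has finite rank, so every homomorphism $B_p\to\mathbf C$ extends to it. Its homomorphisms to $\mathbf C$ are known [Be, section 5.5]. Each is obtained by choosing a $p$-subgroup $Q$ and a $p$-regular element of $N(Q)/Q$, and taking the Brauer character of that element on the Brauer quotient at $Q$.

The choice $Q=1$ gives a McKay–Thompson series, and so does any homomorphism from $B_0$. For $Q=\langle g\rangle$ the Brauer quotient of $V_n$ is $W_n$, so we get a series $f_k$. If $k$ is inner, this is a McKay–Thompson series by theorem 2.1. If $k$ is outer, it is one of the nine series listed, by theorems 3.2 and 4.1. Together with lemma 6.1 this gives part 1.

For odd $p$, the $p$-permutation modules are closed under summands, tensor products and exterior powers. So for $p\in\pi$ each $k\in H$ defines a homomorphism on the whole of $Rep^\natural_R(\mathbb M)$, as does the trace of each element of $\mathbb M$. This gives part 2. Part 3 is lemmas 5.2 and 5.3. ∎

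We can also allow the small primes when $G$ is simple enough at those primes.

**Corollary 6.3.** *Suppose that, for each prime $p\le19$ not invertible in $R$, a Sylow $p$-subgroup of $G$ has order at most $p$ and is central in its normalizer in $G$. Then every $T_\phi$ is a Hauptmodul for a group containing some $\Gamma_0(N)$.*

Proof. For $p\ge23$ the ring $B_p$ is a quotient of the one for $\mathbb M$, which we have just treated. Let $p\le19$ lie in $\pi$. By Conlon's theorem [Be, section 5.6], $\mathbf Z_p[G]$-lattices are determined by their restrictions to the subgroups that are cyclic modulo a normal $p$-subgroup. Our hypothesis makes these subgroups cyclic, of order not divisible by $p^2$.

Over a large unramified extension, the representation ring of such a group has finite rank. Its homomorphisms to $\mathbf C$ are the ordinary traces and the Brauer characters on $\hat H^0\oplus\hat H^1$ of an element of order $p$. These give Hauptmoduls by monstrous moonshine and modular moonshine [B92], [B-R], [B98], [C]. The ring $B_p$ embeds in a finite product of such rings, so lemma 6.1 applies and the corollary follows. ∎

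For example the conjecture holds over $\mathbf Z$ for the Frobenius subgroups of orders $71\cdot35$, $59\cdot29$, $47\cdot23$ and $41\cdot10$. The corollary also covers cyclic groups of square free order. That case needs only lemma 6.1 and known results, and I believe it was considered in Urano's thesis.

## 7. Open problems.

1. Find the traces of normalizing elements on Tate cohomology for the elements of prime order at most 13. Which of the other non-monstrous functions of [A-C-M-S] occur?
2. The proof of theorem 4.1 ends with a table of determinants. Is there a direct reason why these six traces vanish in every even degree?
3. The three exceptional series are bounded coefficientwise by $T_{17A}$ or $T_{19A}$, so they are holomorphic on the upper half plane. Are they modular functions of any kind?
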